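\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}[1]{\langle\,#1\,\rangle}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harada's conjecture on blocks]
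{Murnaghan-Nakayama rules and Harada's conjecture on blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harada conjectured in 1981 that a set $J$ of irreducible characters of a
finite group is a union of $p$-blocks as soon as
$\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements. We
prove this for the general linear groups $\GL_n(q)$ (for all $n$, $q$ and
$p$), for the unitary groups $\GU_n(q)$ (for $p$ prime to $q$), for the
special linear groups (for $p$ dividing $q$), and for the symmetric and
alternating groups and their double covers (for $p=2$). The proofs use
Murnaghan-Nakayama rules, and isometries compatible with them, to produce
linear relations between characters whose degrees can then be compared.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. If $J$ is a union of $p$-blocks
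of $G$, then Brauer's orthogonality relations show that
$\sum_{\chi\in J}\chi(x)\chi(y)=0$ whenever $x$ is $p$-regular and $y$ is
$p$-singular, and a theorem of M. Osima asserts the converse. In
\cite{Harada}, K. Harada conjectured that the single element $x=1$ is
enough: \emph{if $\sum_{\chi\in J}\chi(1)\chi$ vanishes on all $p$-singular
elements, then $J$ is a union of $p$-blocks.} In other words, a central
idempotent of the complex group algebra which is supported on $p$-regular
elements should be a sum of block idempotents. This is not the statement
known as Harada's Conjecture II, which compares the product of the class
sizes with the product of the character degrees (see for example
\cite{Sugimoto}), and which plays no role here.

Harada proved his conjecture for blocks with cyclic defect groups, and
M. Kiyota and T. Okuyama \cite{KO} proved it for $p$-solvable groups, where
every irreducible Brauer character lifts. There are verifications by
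K. Ikeda for some groups of Lie type of small rank, and C. G. Ardito
\cite[\S6]{Ardito} checked by computer the blocks with elementary abelian
defect groups of order $32$ that appear in his classification. To our
knowledge, the conjecture has remained open for the general linear, unitary,
symmetric and alternating groups of arbitrary degree. Their decomposition
matrices are unknown in general, and one has to exclude accidental
equalities between sums of character degrees.

In this article, we settle the conjecture for all finite general linear
groups at all primes, and for the other families listed in the abstract.
Our starting point is the method of M. Enguehard \cite{Enguehard}, in the
form given to it by O. Brunat and J.-B. Gramain \cite{BG}. They observe that
a Murnaghan-Nakayama rule describes, by operators which remove hooks, the
class functions vanishing on $p$-singular elements. An isometry which
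commutes with these operators therefore preserves this vanishing, and no
decomposition number is needed. In \cite{BG}, this serves to compare two
blocks. We use it to compare the characters of a single block. Each
hook-removing operator gives a linear relation between their restrictions to
$p$-regular elements, and we look for relations in which no proper part of
the sum of the degrees can cancel.

The article is organized as follows. Section~\ref{sec:gen} contains the
general lemmas. In Section~\ref{sec:GL}, we treat $\GL_n(q)$ and $\GU_n(q)$
for $p$ prime to $q$ (Theorem~\ref{th:cross}). The main point is that the
degrees which occur in one Murnaghan-Nakayama relation are divisible by
pairwise distinct powers of $q$. We then treat $\GL_n(q)$ for $p$ dividing
$q$ (Theorem~\ref{th:def}), which completes the proof for these groups
(Corollary~\ref{cor:GL}).

Section~\ref{sec:Sn} is devoted to the symmetric and alternating groups for
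$p=2$ (Corollary~\ref{cor:SnAn}). There, we use two isometries compatible
with the Murnaghan-Nakayama rule: the removal of the first row, and Osima's
isometry with a wreath product, in the form of \cite[\S5.3]{BG}.

In the last section, we deduce the conjecture for the double covers when
$p=2$, and for the special linear groups in defining characteristic. We also
prove it, for every odd $p$, for the blocks of weight $2$ of symmetric
groups. We do not prove the conjecture for all finite groups. In particular,
we leave open the blocks of weight at least $3$ of symmetric groups when $p$
is odd.

Some of the ingredients have precedents. The use of positivity of
multiplicities goes back to \cite{KO}. Characters vanishing on $p$-singular
elements are studied in \cite{MZ}, by restriction to Levi subgroups and Young
subgroups. Row removal is familiar from G. James's work on decomposition
numbers, and inequalities between degrees of characters with the same
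$2$-regularization were used by M. Fayers \cite{Fayers} for another purpose.

\section{Generalities}\label{sec:gen}

In this section, $G$ is a finite group and $p$ is a prime. Blocks are
$p$-blocks, and we refer to \cite{Navarro} for their basic properties. For a
class function $f$, we write $f^{\circ}$ for its restriction to the
$p$-regular elements. We call $f$ \emph{$p$-vanishing} if it is zero on all
$p$-singular elements. The $p$-vanishing class functions are spanned by the
characters of the projective indecomposable modules. In particular, the block
components of a $p$-vanishing class function are $p$-vanishing.

\subsection{Closed sets}

For $J\subseteq\Irr(G)$, we set $\rho_J=\sum_{\chi\in J}\chi(1)\chi$.

\begin{definition}
A function $a:\Irr(G)\rightarrow\Q$ is \emph{balanced} if
$\sum_{\chi}a(\chi)\chi(1)\chi$ is $p$-vanishing. A subset $J$ of $\Irr(G)$
is \emph{closed} if its indicator function is balanced, that is, if $\rho_J$
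is $p$-vanishing.
\end{definition}

Constant functions are balanced. If $J$ is closed and $\mathcal X$ is a union
of blocks, then $J\cap\mathcal X$ and $\mathcal X\setminus J$ are closed. We
say that Harada's conjecture holds for a block $B$ if $\emptyset$ and
$\Irr(B)$ are the only closed subsets of $\Irr(B)$. It thus holds for $G$ if
and only if it holds for every block of $G$.

\begin{lemma}\label{lem:span}
Let $B$ be a block, and let $X\subseteq\Irr(B)$ be such that every
$\chi^{\circ}$ with $\chi\in\Irr(B)$ is a linear combination of the
$\psi^{\circ}$ with $\psi\in X$. Assume that each closed set either contains
$X$ or is disjoint from $X$. Then Harada's conjecture holds for $B$.
\end{lemma}

\begin{proof}
Let $J\subseteq\Irr(B)$ be closed. Replacing $J$ by $\Irr(B)\setminus J$ if
necessary, we may assume that $J\cap X=\emptyset$. Then $\rho_J$ is
orthogonal to $X$. Since $\cyc{\rho_J,\chi}$ depends only on $\chi^{\circ}$,
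it is orthogonal to $\Irr(B)$. Hence $J=\emptyset$.
\end{proof}

\subsection{Relations}

By a \emph{relation}, we mean a generalized character $\Theta$ with
$\Theta^{\circ}=0$. Equivalently, $\Theta$ is orthogonal to all $p$-vanishing
class functions.

\begin{lemma}\label{lem:link}
Let $\Theta=\chi_0+\e_1\chi_1+\cdots+\e_k\chi_k$ be a relation, where
$\chi_i\in\Irr(G)$ and $\e_i=\pm1$. Let $a$ be a balanced function with
$a(\chi_i)\in\{0,1\}$ for $0\leq i\leq k$. Assume that one of the following
holds.
\begin{enumerate}[(i)]
\item There is a prime $r$ such that $\chi_1(1),\ldots,\chi_k(1)$ have
pairwise distinct $r$-parts.
\item We have $k\leq2$.
\end{enumerate}
Then $a(\chi_0)=a(\chi_1)=\cdots=a(\chi_k)$.
\end{lemma}

\begin{proof}
Replacing $a$ by $1-a$ if necessary, we may assume that $a(\chi_0)=0$. Let
$I$ be the set of indices $i$ with $a(\chi_i)=1$. Since $a$ is balanced, we
have $\sum_{i\in I}\e_i\chi_i(1)=0$. Suppose that $I\neq\emptyset$. In case
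(i), this sum has a unique term of smallest $r$-part, which is impossible. In
case (ii), we must have $I=\{1,2\}$, and then $\Theta(1)=0$ gives
$\chi_0(1)=0$, which is impossible as well.
\end{proof}

\subsection{Normal subgroups}

\begin{lemma}\label{lem:ind}
Let $H$ be a normal subgroup of $G$ with $G/H$ cyclic, and let
$J\subseteq\Irr(H)$ be closed. For $\chi\in\Irr(G)$, let $a(\chi)$ be the
proportion of the irreducible constituents of $\chi|_H$ which lie in $J$.
Then $a$ is balanced.
\end{lemma}

\begin{proof}
The restriction $\chi|_H$ is multiplicity-free, and its constituents have
equal degrees. So $\cyc{\Ind_H^G(\rho_J),\chi}=a(\chi)\chi(1)$. Moreover,
$\Ind_H^G(\rho_J)$ is $p$-vanishing because $\rho_J$ is.
\end{proof}

\begin{lemma}\label{lem:central}
Let $Z$ be a central $p$-subgroup of $G$. If Harada's conjecture holds for
$G/Z$, then it holds for $G$.
\end{lemma}

\begin{proof}
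Let $B$ be a block of $G$. Then $\Irr(B)\cap\Irr(G/Z)$ is a single block of
$G/Z$; see \cite[Theorem 9.10]{Navarro}. Let $J\subseteq\Irr(B)$ be closed,
and put $\overline J=J\cap\Irr(G/Z)$. For $g\in G$, we have
$$\rho_{\overline J}(gZ)=\frac1{|Z|}\sum_{z\in Z}\rho_J(gz).$$
If $gZ$ is $p$-singular, then so is every $gz$. Hence $\overline J$ is
closed. Taking $g=1$ gives $\rho_{\overline J}(1)=\rho_J(1)/|Z|$, so that
$\overline J$ is empty only if $J$ is. The same applies to
$\Irr(B)\setminus J$. By assumption, one of these two sets contains no
character of $G/Z$, and it is therefore empty.
\end{proof}

\section{General linear and unitary groups}\label{sec:GL}

\subsection{Notation}\label{subsec:notGL}

Let $q$ be a power of a prime $r$, and let $\e=\pm1$. We write $\GL_m(-q)$
for $\GU_m(q)$, and we set $G=\GL_n(\e q)$. For a partition $\la$, we put
$$b(\la)=\sum_{k\geq1}(k-1)\la_k.$$
We identify $G$ with its dual group, and denote Lusztig induction by $R_L^G$.
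We will use the following facts, for which we refer to \cite{FS} and
\cite{GM}.

\begin{enumerate}
\item[(L1)] If $s\in G$ is semisimple, then
$\Cen_G(s)\cong\prod_i\GL_{m_i}(Q_i)$, where $Q_i=(\e q)^{d_i}$ for some
$d_i\geq1$. The unipotent characters $\chi_{\la}$ of $\Cen_G(s)$ are labeled
by the tuples $\la=(\la^i)$, where $\la^i$ is a partition of $m_i$. The
element $s$ determines a linear character $\widehat s$ of $\Cen_G(s)$, and
the Lusztig series $\mathcal E(G,s)$ consists of the irreducible characters
$$\chi_{s,\la}=\pm R_{\Cen_G(s)}^G(\widehat s\,\chi_{\la}).$$
The $r$-part of $\chi_{s,\la}(1)$ is $\prod_i|Q_i|^{b(\la^i)}$.

\item[(L2)] (Murnaghan-Nakayama rule.) If
$L=\GL_1(Q^e)\times\GL_{m-e}(Q)$ and $\nu$ is a partition of $m-e$, then
$$R_L^{\GL_m(Q)}(1\otimes\chi_{\nu})=\sum_{\alpha}\pm\chi_{\alpha},$$
where $\alpha$ runs over the partitions obtained by adding a rim hook of
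length $e$ to $\nu$.

\item[(L3)] Let $p\neq r$, and let $B$ be a $p$-block of $G$. There is a
semisimple $p$-regular element $s$ such that the restrictions to $p$-regular
elements of the characters in $\Irr(B)\cap\mathcal E(G,s)$ span those of all
characters in $\Irr(B)$; see \cite{BM} and \cite{GH}. Let $e_i$ be the
multiplicative order of $Q_i$ modulo $p$. If $\chi_{s,\la}$ and
$\chi_{s,\mu}$ lie in $B$, then $\la^i$ and $\mu^i$ have the same $e_i$-core
for all $i$. (This is part of the main theorem of \cite{FS} for $p$ odd. For
$p=2$, there is nothing to prove, because $e_i=1$.)
\end{enumerate}

\subsection{Non-defining characteristic}

In this subsection, $p\neq r$. We fix a semisimple $p$-regular element $s$
and keep the notation of (L1) and (L3). Given $\la$ and an index $i$, we
write $\la[\alpha]$ for the tuple obtained from $\la$ by replacing $\la^i$ by
$\alpha$.

\begin{proposition}\label{prop:rel}
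Assume that $m_i\geq e_i$, and let $\nu$ be a partition of $m_i-e_i$. There
is $\chi\in\Irr(G)$ such that
$$\chi^{\circ}=\sum_{\alpha}\pm\chi_{s,\la[\alpha]}^{\circ},$$
where $\alpha$ runs over the partitions obtained by adding a rim hook of
length $e_i$ to $\nu$.
\end{proposition}

\begin{proof}
Write $C=\Cen_G(s)$, $Q=Q_i$, $m=m_i$ and $e=e_i$. Let $\zeta$ be a primitive
$p$-th root of unity in characteristic $r$. By the definition of $e$, the
elements $\zeta,\zeta^Q,\ldots,\zeta^{Q^{e-1}}$ are distinct, and
$\zeta^{Q^e}=\zeta$. So the factor $\GL_m(Q)$ of $C$ contains an element $t$
of order $p$ with these eigenvalues, each of multiplicity one, and with all
other eigenvalues equal to $1$. Since $s$ and $t$ commute and have coprime
orders, we have $L:=\Cen_G(st)=\Cen_C(t)$. This group is obtained from $C$ by
replacing the factor $\GL_m(Q)$ by $\GL_1(Q^e)\times\GL_{m-e}(Q)$.

Let $\psi$ be the unipotent character of $L$ which is $1\otimes\chi_{\nu}$ on
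this factor, and which is labeled by the $\la^j$ on the others. By (L1),
$\chi=\pm R_L^G(\widehat s\,\widehat t\,\psi)$ is irreducible for a suitable
sign. The linear character $\widehat t$ has $p$-power order, so it is trivial
on the $p$-regular elements of $L$. By the character formula for Lusztig
induction, $R_L^G(\widehat s\,\widehat t\,\psi)$ and
$R_L^G(\widehat s\,\psi)$ thus agree on $p$-regular elements. Finally,
transitivity and (L2) give
$$R_L^G(\widehat s\,\psi)=R_C^G\bigl(\widehat s\,R_L^C(\psi)\bigr)
=\sum_{\alpha}\pm\chi_{s,\la[\alpha]},$$
as required.
\end{proof}

\begin{lemma}\label{lem:distinct}
Let $\nu$ be a partition and $e\geq1$. As $\alpha$ runs over the partitions
obtained by adding a rim hook of length $e$ to $\nu$, the integers
$b(\alpha)$ are pairwise distinct.
\end{lemma}

\begin{proof}
We represent all these partitions by $\beta$-sets of the same sufficiently
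large size. Up to a constant depending only on this size, $b(\la)$ is the sum
of $\min(x,y)$ over the two-element subsets $\{x,y\}$ of the $\beta$-set of
$\la$. Let $X$ be the $\beta$-set of $\nu$. Each $\alpha$ is obtained by
replacing some $x\in X$ by $x+e$, and then
$$b(\alpha)-b(\nu)=v(x):=\sum_{y\in X,\ y>x}\min(y-x,e).$$
If $x'<x$ are both in $X$, then $v(x')\geq v(x)+\min(x-x',e)>v(x)$.
\end{proof}

\begin{theorem}\label{th:cross}
Let $p$ be a prime not dividing $q$. Then Harada's conjecture holds for
$\GL_n(q)$ and for $\GU_n(q)$ at the prime $p$.
\end{theorem}

\begin{proof}
Let $B$ be a block, let $s$ be as in (L3), and let $J$ be a closed set. By
(L1) and Lemma~\ref{lem:distinct}, the characters $\chi_{s,\la[\alpha]}$ of
Proposition~\ref{prop:rel} have degrees with pairwise distinct $r$-parts. By
Lemma~\ref{lem:link}(i), either all of them lie in $J$, or none does.

So the membership of $\chi_{s,\la}$ in $J$ is unchanged when we remove a rim
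hook of length $e_i$ from $\la^i$ and add another one. On the
$e_i$-quotient, this amounts to removing a box and adding a box. Such moves
connect any two partitions of $m_i$ with the same $e_i$-core. By (L3), $J$
either contains $\Irr(B)\cap\mathcal E(G,s)$ or is disjoint from it, and we
conclude with Lemma~\ref{lem:span}.
\end{proof}

\begin{remark}
For symplectic and orthogonal groups, the analogue of
Lemma~\ref{lem:distinct} fails, since two symbols obtained by adding a hook
to the same symbol can lie in the same family. The above proof does not cover
these groups.
\end{remark}

\subsection{Defining characteristic}

We now take $G=\GL_n(q)$ and $p=r$, so that the $p$-regular elements are the
semisimple ones. We assume that $n\geq2$, the case $n=1$ being trivial. We
denote Harish-Chandra induction from $\GL_k(q)\times\GL_{n-k}(q)$ by $\circ$.

Recall from \cite{Green} or \cite[Chapter IV]{Macdonald} that the
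\emph{principal series characters} $\chi_{\la}$ of $G$ are labeled by the
tuples of partitions $\la=(\la^{\alpha})$, indexed by
$\alpha\in\Irr(\F_q^{\times})$ and of total size $n$. These characters are
the irreducible constituents of $\Ind_U^G(1)$, where $U$ is a Sylow
$p$-subgroup. Their $\circ$-products are given by the Littlewood-Richardson
rule in each component, and the central character of $\chi_{\la}$ is
$\prod_{\alpha}\alpha^{|\la^{\alpha}|}$. If we put
$b(\la)=\sum_{\alpha}b(\la^{\alpha})$, then the degree formula gives
\begin{equation}\label{eq:deg}
\chi_{\la}(1)\equiv q^{b(\la)}\pmod{q^{b(\la)+1}}.
\end{equation}
The \emph{Steinberg characters} are the $\chi_{\la}$ with
$\la^{\alpha}=(1^n)$ for some $\alpha$. They have defect zero.

For $\omega\in\Irr(\F_q^{\times})$, let $\mathcal L_{\omega}$ be the set of
irreducible characters of $\GL_2(q)$ with central character $\omega$ which
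are not Steinberg characters. The character table of $\GL_2(q)$ shows that
$|\mathcal L_{\omega}|=q$. This set consists of one principal series
character for each multiset $\{\alpha,\beta\}$ with $\alpha\beta=\omega$ (it
is linear if $\alpha=\beta$), and of cuspidal characters of degree $q-1$. We
set $\e_{\psi}=1$ in the first case, and $\e_{\psi}=-1$ in the second.

The next lemma will play the role of Proposition~\ref{prop:rel}.

\begin{lemma}\label{lem:line}
Let $\chi_{\nu}$ be a principal series character of $\GL_{n-2}(q)$, let
$\omega\in\Irr(\F_q^{\times})$, and let $J\subseteq\Irr(G)$ be closed.
\begin{enumerate}[(i)]
\item We have
$\sum_{\psi\in\mathcal L_{\omega}}\e_{\psi}\cyc{\rho_J,\psi\circ\chi_{\nu}}=0$.
\item For $\psi\in\mathcal L_{\omega}$, the character $\psi\circ\chi_{\nu}$
has a unique irreducible constituent $\psi*\nu$ whose degree is not divisible
by $q^{b(\nu)+1}$. Either all the $q$ characters $\psi*\nu$ lie in $J$, or
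none does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\neq1$ be a unipotent element of $\GL_2(q)$. Then $\psi(u)=\e_{\psi}$
for $\psi\in\mathcal L_{\omega}$, and the Steinberg characters vanish at $u$.
By column orthogonality, $\sum_{\psi\in\mathcal L_{\omega}}\e_{\psi}\psi$ is
supported on the conjugates of the elements $zu$ with $z$ central. Hence it
vanishes on semisimple elements. A semisimple element of a parabolic subgroup
has semisimple image in the Levi quotient, so
$\sum_{\psi}\e_{\psi}\,\psi\circ\chi_{\nu}$ is a relation. This proves (i).

If $\psi$ is cuspidal, then $\psi*\nu:=\psi\circ\chi_{\nu}$ is irreducible,
and its degree is $(q-1)\chi_{\nu}(1)$ times an index congruent to $1$ modulo
$q$. If $\psi$ corresponds to $\{\alpha,\beta\}$, then by Pieri's rule
$\psi\circ\chi_{\nu}$ is the multiplicity-free sum of the $\chi_{\la}$, where
$\la$ is obtained by adding one box to $\nu^{\alpha}$ and one box to
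$\nu^{\beta}$ (in different columns if $\alpha=\beta$). We have
$b(\la)>b(\nu)$, except when both boxes are added to first rows, and this
exception defines $\psi*\nu$. In both cases, (\ref{eq:deg}) gives
$$(\psi*\nu)(1)\equiv\e_{\psi}\,q^{b(\nu)}\pmod{q^{b(\nu)+1}}.$$
We now divide the equality in (i) by $q^{b(\nu)}$ and reduce it modulo $q$.
We find that the number of $\psi\in\mathcal L_{\omega}$ with $\psi*\nu\in J$
is divisible by $q$. It is therefore $0$ or $q$.
\end{proof}

\begin{theorem}\label{th:def}
Let $p$ be the prime dividing $q$. Then Harada's conjecture holds for
$\GL_n(q)$ at the prime $p$.
\end{theorem}

\begin{proof}
Fix $\omega_0\in\Irr(\F_q^{\times})$, and let $\mathcal X$ be the set of
irreducible characters of $G$ with central character $\omega_0$ which are not
Steinberg characters. Since the centre of $G$ is a $p'$-group, $\mathcal X$
is a union of blocks. It suffices to show that a closed subset $J$ of
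$\mathcal X$ is empty or equal to $\mathcal X$.

The tuples $\la$ with $b(\la)=0$ are those whose components have at most one
row. They correspond to the multisets $\{\alpha_1,\ldots,\alpha_n\}$ of
characters of $\F_q^{\times}$. By Lemma~\ref{lem:line}(ii), applied with
$b(\nu)=0$, the membership of $\chi_{\la}$ in $J$ is unchanged when two
entries $\alpha,\beta$ are replaced by $1,\alpha\beta$. If
$\chi_{\la}\in\mathcal X$, then such moves lead to
$\{1,\ldots,1,\omega_0\}$. Replacing $J$ by $\mathcal X\setminus J$ if
necessary, we may thus assume that $J$ contains no $\chi_{\la}$ with
$b(\la)=0$.

Suppose that $J\neq\emptyset$. Since $\rho_J$ vanishes on $U\setminus\{1\}$,
we have
$$\cyc{\rho_J,\Ind_U^G(1)}=\rho_J(1)/|U|>0.$$
So $J$ contains a principal series character $\chi_{\la}$, which we choose
with $b(\la)$ minimal. As $b(\la)>0$, some component of $\la$ has at least
two rows. Let $x$ be the last box in the last row of this component. Since
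$\chi_{\la}$ is not a Steinberg character, we can remove from $\la$ two
boxes, one of which is $x$, and which do not lie in the same column of the
same component. Let $\nu$ be the resulting tuple of partitions. Then
$b(\nu)<b(\la)$, and $\chi_{\la}$ is a constituent of
$\psi_0\circ\chi_{\nu}$, for some $\omega$ and some principal series
character $\psi_0\in\mathcal L_{\omega}$.

By the minimality of $b(\la)$, we have $\psi_0*\nu\notin J$. By
Lemma~\ref{lem:line}(ii), no $\psi*\nu$ lies in $J$. In particular,
$\cyc{\rho_J,\psi\circ\chi_{\nu}}=0$ for every cuspidal
$\psi\in\mathcal L_{\omega}$. All the terms of the sum in
Lemma~\ref{lem:line}(i) are therefore non-negative, and the term indexed by
$\psi_0$ is at least $\chi_{\la}(1)$. This is a contradiction.
\end{proof}

Theorems~\ref{th:cross} and~\ref{th:def} together give the following.

\begin{corollary}\label{cor:GL}
Harada's conjecture holds for $\GL_n(q)$, for all $n$ and $q$, and at every
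prime $p$.
\end{corollary}

\section{Symmetric and alternating groups}\label{sec:Sn}

\subsection{Notation}

We refer to \cite{JK} for the material of this subsection. For a partition
$\la$ of $n$, we write $\chi^{\la}$ for the corresponding irreducible
character of $\sym_n$, $f^{\la}$ for its degree, and $\la^*$ for the
conjugate partition. The blocks of $\sym_n$ are labeled by $p$-cores. We
write $\rhd$ for the strict dominance order. The \emph{support} of
$F=\sum c_{\la}\chi^{\la}$ is the set of $\la$ with $c_{\la}\neq0$.

A permutation is $p$-singular if and only if it has a cycle of length
divisible by $p$. So, by the Murnaghan-Nakayama rule, $F$ is $p$-vanishing if
and only if, for all $k\geq1$ and all partitions $\mu$ of $n-pk$, we have
\begin{equation}\label{eq:MN}
\sum_{\la}(-1)^{L(\la/\mu)}c_{\la}=0.
\end{equation}
Here, $\la$ runs over the partitions obtained by adding a rim hook of length
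$pk$ to $\mu$, and $L$ denotes the leg length.

The projective indecomposable characters of $\sym_n$ are labeled by the
$p$-regular partitions. The one labeled by $\mu$ is the sum of $\chi^{\mu}$
and of characters $\chi^{\la}$ with $\mu\rhd\la$. Hence, if $F\neq0$ is
$p$-vanishing, then the lexicographically largest partition in its support is
$p$-regular.

\subsection{Two isometries}

The first isometry sends $\chi^{(m,\sigma)}$ to $\chi^{\sigma}$, where
$(m,\sigma)$ is the partition with first row $m$ and remaining rows $\sigma$.

\begin{lemma}\label{lem:row}
Let $F=\sum c_{\la}\chi^{\la}$ be $p$-vanishing, and assume that $\la_1\leq m$
for all $\la$ in its support. Then $\sum_{\sigma}c_{(m,\sigma)}\chi^{\sigma}$,
where $\sigma$ runs over the partitions of $n-m$ with $\sigma_1\leq m$, is a
$p$-vanishing class function of $\sym_{n-m}$.
\end{lemma}

\begin{proof}
We check (\ref{eq:MN}) for a partition $\nu$ of $n-m-pk$. If $\nu_1>m$, then
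all the terms are zero. Otherwise, apply (\ref{eq:MN}) to $F$ and
$\mu=(m,\nu)$. Any $\la$ which contributes is of the form $(m,\sigma)$, and
$\sigma/\nu$ is a rim hook with the same leg length as $\la/\mu$. So the two
sums coincide.
\end{proof}

This isometry does not preserve degrees, and we need to know how it changes
them. Write $c(x)=j-i$ for the content of the box $x$ in row $i$ and column
$j$. The hook length formula gives
\begin{equation}\label{eq:row}
f^{(m,\sigma)}=\binom{m+|\sigma|}{m}f^{\sigma}
\prod_{x\in\sigma}\frac{m-c(x)}{m+1-c(x)}.
\end{equation}
Indeed, the product over the boxes in column $j$ of $\sigma$ telescopes to
$(m-j+1)/(m-j+1+\sigma^*_j)$.

\begin{lemma}\label{lem:mono}
Let $t\geq1$, and let $(\mu_1,\ldots,\mu_t,\sigma)$ be a partition. If
$\sigma\rhd\sigma^*$, then
$$f^{(\mu_1,\ldots,\mu_t,\sigma)}<f^{(\mu_1,\ldots,\mu_t,\sigma^*)}.$$
\end{lemma}

\begin{proof}
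Put $A_i=\mu_i+t-i$. Let $\tau$ be a partition of $|\sigma|$ with
$\tau_1\leq\mu_t$. Iterating (\ref{eq:row}), we obtain
$$f^{(\mu_1,\ldots,\mu_t,\tau)}=Kf^{\tau}\prod_{i=1}^t\prod_{x\in\tau}
\frac{A_i-c(x)}{A_i+1-c(x)},$$
where $K>0$ does not depend on $\tau$. Each factor is positive, and is a
strictly decreasing function of $c(x)$. We can pass from $\sigma$ to
$\sigma^*$ by moving boxes, one at a time, to lower rows, and each move
decreases the content of the box. Since $f^{\sigma}=f^{\sigma^*}$, the result
follows.
\end{proof}

The second isometry is that of Osima; see \cite[\S5.3]{BG}. We write it in
terms of symmetric functions. Fix a block of $\sym_n$. For $\la$ in this
block, let $(\la^0,\ldots,\la^{p-1})$ be its $p$-quotient, and let
$\delta_p(\la)$ be its $p$-sign. This is the product of the signs $(-1)^L$ of
the rim hooks of length $p$ removed from $\la$ to reach its core. Set
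$$I(\chi^{\la})=\delta_p(\la)\,s_{\la^0}(X_0)\cdots s_{\la^{p-1}}(X_{p-1}),$$
where the $X_i$ are independent alphabets and $s_{\la}$ is a Schur function.

The rim hooks $\la/\mu$ of length $pk$ correspond to the rim hooks of length
$k$ in the quotient, and the signs $(-1)^L$ of corresponding hooks differ by
the factor $\delta_p(\la)\delta_p(\mu)$; see \cite[\S3]{MO} and
\cite[\S3.3]{BG}. The removal of rim hooks of length $k$ from Schur functions
is the operator $k\,\partial/\partial P_k$, where $P_k$ is the $k$-th power
sum. So (\ref{eq:MN}) shows that a class function $F$ in the block is
$p$-vanishing if and only if
\begin{equation}\label{eq:osima}
\sum_{i=0}^{p-1}\frac{\partial I(F)}{\partial P_k(X_i)}=0
\qquad\textrm{for all }k\geq1.
\end{equation}

\subsection{The prime $2$}

In this subsection, $p=2$. The $2$-cores are the staircases
$\Delta_j=(j,j-1,\ldots,1)$, for $j\geq0$. A $2$-vanishing class function is
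zero on odd permutations, so its coefficients satisfy $c_{\la}=c_{\la^*}$.

We call a function $a$ on the partitions of $n$ \emph{admissible} if it is
balanced, if its values lie in $\{0,\frac12,1\}$, and if $a(\la)=\frac12$
implies $\la=\la^*$. The value $\frac12$ is needed for the alternating
groups. Note that $1-a$ is admissible whenever $a$ is.

Given a block, we write $[\beta,\eta]$ for its partition with $2$-quotient
$(\beta,\eta)$. The conjugate of $[\beta,\eta]$ is $[\eta^*,\beta^*]$.

\begin{lemma}\label{lem:hooks}
In a block of weight $w\geq3$, an admissible function takes the same value at
$[(w),\emptyset]$ and at $[\emptyset,(w)]$.
\end{lemma}

\begin{proof}
Let $F$ be a $2$-vanishing class function in the block, and write
$I(F)=\sum g(\beta,\eta)s_{\beta}(X_0)s_{\eta}(X_1)$. By (\ref{eq:osima}),
$I(F)$ is a polynomial in the differences $P_k(X_0)-P_k(X_1)$. Setting
$X_1=0$ to identify this polynomial, we obtain
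$$I(F)=\sum_{\alpha}g(\alpha,\emptyset)\,s_{\alpha}[X_0-X_1].$$
The coefficient of $s_{\beta}(X_0)s_{\eta}(X_1)$ in $s_{\alpha}[X_0-X_1]$ is
$(-1)^{|\eta|}\cyc{s_{\alpha},s_{\beta}s_{\eta^*}}$; see
\cite[Chapter I]{Macdonald}. Put $\alpha_i=(i,1^{w-i})$ for $1\leq i\leq w$.
By Pieri's rule,
\begin{align*}
g(\emptyset,(w))&=(-1)^w g(\alpha_1,\emptyset),\\
g((i),(w-i))&=(-1)^{w-i}\bigl(g(\alpha_i,\emptyset)
+g(\alpha_{i+1},\emptyset)\bigr)\qquad(1\leq i<w).
\end{align*}
These identities hold for all $2$-vanishing $F$, so they define relations
with two or three terms. Since $w\geq3$, none of the partitions involved is
self-conjugate. By Lemma~\ref{lem:link}(ii), an admissible function takes the
same value at $[\emptyset,(w)]$, $[\alpha_1,\emptyset]$, \ldots,
$[\alpha_w,\emptyset]$.
\end{proof}

\begin{theorem}\label{th:Sn}
An admissible function is constant, and equal to $0$ or $1$, on each
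$2$-block of $\sym_n$ of positive weight.
\end{theorem}

\begin{proof}
Let $a$ be admissible, and let $B$ be a block of weight $w\geq1$. Let
$\kappa$ be obtained by adding $2w$ boxes to the first row of the core of
$B$. Then $\kappa\neq\kappa^*$, and we may assume that $a(\kappa)=0$. Suppose
that
$$F=\sum_{\chi^{\la}\in\Irr(B)}a(\la)f^{\la}\chi^{\la}$$
is non-zero, and let $\mu$ be the lexicographically largest partition in its
support. Then $\mu$ has distinct parts, and it is not a staircase. So we can
write
$$\mu=(\mu_1,\ldots,\mu_t,\tau),\qquad\tau=(j+1+s,\Delta_j),$$
with $t\geq0$, $j\geq0$ and $s\geq1$.

First, assume that $t=0$. If $s$ is even or $j=0$, then $\mu=\kappa$, which
is impossible. So $s$ is odd and $j\geq1$. The set
$\{1,3,\ldots,2j-1,2j+1+s\}$ is a $\beta$-set for $\mu$. It shows that the
core of $\mu$ is $\Delta_{j-1}$, that $2w=2j+1+s$, and that $\mu$ is one of
$[(w),\emptyset]$ and $[\emptyset,(w)]$. The partition $\kappa$ is also one
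of these two. If $w\geq3$, then Lemma~\ref{lem:hooks} gives $a(\mu)=0$, a
contradiction. Otherwise, we have $n=4$, $\mu=(3,1)$ and
$$F=3\chi^{(3,1)}+3\chi^{(2,1,1)}+2a((2,2))\chi^{(2,2)}.$$
The value of $F$ at a double transposition is then $-6+4a((2,2))\neq0$, again
a contradiction.

Now assume that $t\geq1$. Applying Lemma~\ref{lem:row} $t$ times, we see that
$$F_t=\sum_{\sigma}a((\mu_1,\ldots,\mu_t,\sigma))\,
f^{(\mu_1,\ldots,\mu_t,\sigma)}\chi^{\sigma}$$
is $2$-vanishing, the sum being over the $\sigma$ for which
$(\mu_1,\ldots,\mu_t,\sigma)$ labels a character of $B$. In particular,
$\tau$ and $\tau^*=(\Delta_{j+1},1^s)$ have the same coefficient. Put
$\la=(\mu_1,\ldots,\mu_t,\tau^*)$, so that $a(\la)f^{\la}=a(\mu)f^{\mu}$.
Since $\tau\rhd\tau^*$, Lemma~\ref{lem:mono} gives $f^{\la}>f^{\mu}$. The
only possibility is
$$a(\mu)=1,\qquad a(\la)=\tfrac12,\qquad\la=\la^*,\qquad f^{\la}=2f^{\mu}.$$

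The first two columns of $\la$ have lengths $t+j+1+s$ and $t+j$. If $t\geq2$,
then $\la_2=\mu_2\geq\tau_1+t-1>t+j$, which contradicts $\la=\la^*$. Thus
$t=1$ and $\mu_1=j+s+2$. To pass from $\tau$ to $\tau^*$, we replace boxes of
contents $j+1,\ldots,j+s$ by boxes of the opposite contents. So
(\ref{eq:row}) gives
$$\frac{f^{\la}}{f^{\mu}}
=\frac{(\mu_1+j+1)(\mu_1-j)}{(\mu_1+j+s+1)(\mu_1-j-s)}
=\frac{(2j+s+3)(s+2)}{2(2j+2s+3)}.$$
This equals $2$ if and only if $(2j+3)(s-2)=s(6-s)$, whose only solution with
$j\geq0$ and $s\geq1$ is $j=s=3$. Hence $\mu=(8,7,3,2,1)$.

It remains to exclude this partition. Let $c_{\sigma}$ be the coefficient of
$\chi^{\sigma}$ in $F_1$. Equation~(\ref{eq:MN}), applied to $F_1$ and to the
partition $(5,3,2,1)$, reads
\begin{equation}\label{eq:last}
c_{(7,3,2,1)}+c_{(5,5,2,1)}-c_{(5,3,2,1,1,1)}=0.
\end{equation}
Let $\sigma$ be $(5,5,2,1)$ or $(6,3,2,1,1)$, so that $\sigma^*$ is
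$(4,3,2,2,2)$ or $(5,3,2,1,1,1)$ respectively. Then $\sigma\rhd\sigma^*$, and
$f^{(8,\sigma)}\neq f^{(8,\sigma^*)}$ by Lemma~\ref{lem:mono}. The partitions
$(8,\sigma)$ and $(8,\sigma^*)$ have fewer than $8$ rows, so they are not
self-conjugate, and $a$ takes values in $\{0,1\}$ on them. The equality
$c_{\sigma}=c_{\sigma^*}$ thus forces $c_{\sigma}=c_{\sigma^*}=0$. Now
(\ref{eq:last}) gives $c_{(7,3,2,1)}=0$, that is, $a(\mu)=0$. This final
contradiction shows that $F=0$.
\end{proof}

\begin{corollary}\label{cor:SnAn}
Harada's conjecture holds for $\sym_n$ and for $\Alt_n$ at the prime $2$.
\end{corollary}

\begin{proof}
The indicator function of a closed subset of $\Irr(\sym_n)$ is admissible,
and a block of weight $0$ has only one character. This gives the result for
$\sym_n$.

Let $n\geq2$, and let $J\subseteq\Irr(\Alt_n)$ be closed. The restriction of
$\chi^{\la}$ to $\Alt_n$ is irreducible if $\la\neq\la^*$, and it has two
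constituents otherwise. So the function given by Lemma~\ref{lem:ind} is
admissible. By Theorem~\ref{th:Sn}, $J$ contains all or none of the
characters lying under a given block of $\sym_n$ of positive weight. The
characters lying under a block of weight $0$ have defect zero. Hence $J$ is a
union of blocks.
\end{proof}

\section{Some other examples}

\subsection{Double covering groups}

\begin{corollary}
Harada's conjecture holds at the prime $2$ for the double covers of the
symmetric and alternating groups.
\end{corollary}

\begin{proof}
We combine Corollary~\ref{cor:SnAn} and Lemma~\ref{lem:central}.
\end{proof}

\subsection{Special linear groups}

\begin{corollary}
Let $\SL_n(q)\leq H\leq\GL_n(q)$, and let $Z$ be a group of scalar matrices
in $H$. Then Harada's conjecture holds for $H/Z$ at the prime $p$ dividing
$q$. In particular, it holds for $\operatorname{PSL}_n(q)$ at this prime.
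\end{corollary}

\begin{proof}
Since $Z$ is a $p'$-group, closed sets and blocks of $H/Z$ inflate to closed
sets and blocks of $H$. So we may assume that $Z=1$. Put $G=\GL_n(q)$, and
let $J\subseteq\Irr(H)$ be closed.

A semisimple element $s$ of $H$ lies in a maximal torus of $G$, on which the
determinant is surjective onto $\F_q^{\times}$. Thus $G=H\Cen_G(s)$. As
$\rho_J$ is supported on semisimple elements, it is $G$-invariant, and $J$ is
$G$-stable. By Lemma~\ref{lem:ind}, the set $\widetilde J$ of irreducible
characters of $G$ lying over $J$ is closed. By Theorem~\ref{th:def}, it is a
union of blocks.

Let $\theta\in J$, let $\chi\in\widetilde J$ lie over $\theta$, and let
$\theta'$ be in the block of $\theta$. By \cite[Theorem 9.4]{Navarro}, some
character in the block of $\chi$ lies over $\theta'$. This character belongs
to $\widetilde J$, and hence $\theta'\in J$.
\end{proof}

\subsection{Blocks of weight two}

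For odd $p$, the conjugation argument of Theorem~\ref{th:Sn} is not
available. In weight $2$, it can be replaced by a congruence modulo $p^2$.
(Blocks of weight $1$ have cyclic defect groups, and are covered by
\cite{Harada}.)

\begin{theorem}
Let $p$ be odd. Then Harada's conjecture holds for every $p$-block of
$\sym_n$ of weight $2$.
\end{theorem}

\begin{proof}
Choose a $\beta$-set for the core of the block with at least two elements in
each class modulo $p$. For $0\leq i<p$, let $c_i$ be its largest element
congruent to $i$. Put $d_{ij}=c_i-c_j$ and
$r_i=\prod_{j\neq i}d_{ij}^{-1}$. We denote by $\cyc{i,j}$ the partition
whose quotient has one box in each of the positions $i\neq j$. We denote by
$\cyc{i}^+$ and $\cyc{i}^-$ those whose quotients have $(2)$ and $(1,1)$
respectively in position $i$. These are all the partitions in the block.

We first compute the degrees. Write $h(\mu)$ for the product of the hook
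lengths of $\mu$. If $X$ is a $\beta$-set for $\mu$, then
$h(\mu)=\prod_{x\in X}x!/\prod_{x>y}(x-y)$. So, if $\la$ is obtained by
replacing $x\in X$ by $x+p$, then $p\,(-1)^{L(\la/\mu)}h(\mu)/h(\la)$ is the
residue at $\xi=x$ of
$$W_{\mu}(\xi)=\frac1{(\xi+1)\cdots(\xi+p)}
\prod_{y\in X}\frac{\xi+p-y}{\xi-y}.$$
When $\mu$ is the core, this telescopes to $\prod_j(\xi-c_j)^{-1}$. Its
residues are the $r_i$, whence $\sum_ir_i=0$. Replacing $c_i$ by $c_i+p$
multiplies $W_{\mu}$ by $(\xi-c_i)^2/((\xi-c_i)^2-p^2)$. Taking residues
again, we find that, up to a common factor, the numbers
$\delta_p(\la)f^{\la}$ for $\la=\cyc{i,j}$ and $\la=\cyc{i}^{\pm}$ are
$$g_{ij}=\frac{r_ir_j\,d_{ij}^2}{d_{ij}^2-p^2}\qquad\textrm{and}\qquad
g_i^{\pm}=\frac{r_i}{2\prod_{j\neq i}(d_{ij}\pm p)}.$$
For fixed $i$, the $d_{ij}$ run over the non-zero classes modulo $p$. Hence
$r_i\equiv-1$ and $\sum_{j\neq i}d_{ij}^{-1}\equiv0$ modulo $p$, in the local
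ring $\Z_{(p)}$. It follows that
$$g_{ij}\equiv r_ir_j\qquad\textrm{and}\qquad
g_i^{\pm}\equiv r_i^2/2\pmod{p^2}.$$

Let $J$ be a closed subset of the block. Write $i\sim j$ if $\cyc{i,j}$
labels a character in $J$, and let $a_i^{\pm}\in\{0,1\}$ record whether
$\cyc{i}^{\pm}$ does. Equation~(\ref{eq:osima}) for $k=1$ and $k=2$ gives
\begin{align}
\sum_{j\sim i}r_j+\tfrac12(a_i^++a_i^-)\,r_i&\equiv0\pmod{p^2}
\qquad(0\leq i<p),\label{eq:w1}\\
\sum_i(a_i^+-a_i^-)\,r_i^2&\equiv0\pmod{p^2}.\label{eq:w2}
\end{align}
Put $N_i=2|\{j\,:\,j\sim i\}|+a_i^++a_i^-$. Reducing (\ref{eq:w1}) modulo
$p$, we get $N_i\in\{0,p,2p\}$. If $N_i=2p$ for some $i$, then no $N_j$ is
zero. Replacing $J$ by its complement changes $N_i$ into $2p-N_i$, so we may
assume that no $N_i$ equals $2p$.

Let $T=\{i\,:\,N_i=p\}$. Each $i\in T$ satisfies $a_i^++a_i^-=1$ and has
$(p-1)/2$ neighbours, all in $T$. Summing (\ref{eq:w1}) over $T$ gives
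$\frac p2\sum_{i\in T}r_i\equiv0\pmod{p^2}$, so $p$ divides $|T|$. If $T$ is
empty, then so is $J$. Otherwise $|T|=p$, and the $p$ signs $a_i^+-a_i^-$
have sum divisible by $p$ by (\ref{eq:w2}). They are thus all equal, and
$\sum_ir_i^2\equiv0\pmod{p^2}$. However,
$$\sum_ir_i^2=\sum_i(r_i+1)^2-2\sum_ir_i-p\equiv-p\pmod{p^2}.$$
This contradiction completes the proof.
\end{proof}

\end{document}
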